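\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usetikzlibrary{decorations.pathmorphing}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\set}{\mathsf{Set}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PJ}{P^{\exists J}}
\newcommand{\BJ}{\Psi^{J}_{\mC}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ck}{\mathsf{k}}
\newcommand{\cs}{\mathsf{s}}

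\begin{document}

\begin{frontmatter}
\title{A Combinatory Characterization of Supercompactifiable Doctrines over Arbitrary Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maietti and Trotta proved that the full existential completion of a full tripos is a tripos exactly when the base has weak dependent products and a generic proof. We extend their theorem to all lex primary doctrines, and to completions relative to any coverage of the base. The missing condition is a local form of Frey's relational completeness. For the trivial coverage, it identifies the $\exists$-supercompactifiable doctrines with the doctrines of relational combinatory algebras in a base as above. For the epimorphisms of a topos, no condition on the base remains. We also show that their theorem fails for triposes that are not full: over a Boolean topos, fullness is necessary.
\end{abstract}
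\end{frontmatter}

\tableofcontents

\section{Introduction}

The tripos-to-topos construction of Hyland, Johnstone and Pitts~\cite{HJP} produces both the toposes of sheaves on a locale and the realizability toposes. Sheaves on a locale also have a geometric description, as a subtopos of a topos of presheaves. Maietti and Trotta~\cite{MT} have shown how to carry this description over to other triposes.

\paragraph{The supercompactification landscape}
Let $P$ be a lex primary doctrine on $\mC$. In~\cite{MT}, presheaves are replaced by the exact completion $\sE_P$ of the category of elements of $P$, and the locale of downsets by the full existential completion $P^\exists$. The doctrine $P$ is \emph{$\exists$-supercompactifiable} precisely when $\sE_P$ is a topos, or equivalently when $P^\exists$ is a tripos. The main theorem of that paper \cite[Cor.~7.6]{MT} is the following.
\begin{quote}
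\emph{A full tripos is $\exists$-supercompactifiable if and only if its base has weak dependent products and a generic proof.}
\end{quote}
For such a tripos, the topos $\sT_P$ is a subtopos of $\sE_P$ \cite[Thm.~8.1]{MT}.

This theorem has three restrictions. It concerns triposes only, although the basic examples, given by inf-semilattices and partial combinatory algebras, are usually not triposes. Its condition on the base fails for some toposes, and for $\set$ it is derived from the axiom of choice. Finally, the tripos must be \emph{full}, that is, it must satisfy the Beck--Chevalley condition for all pullbacks.

\paragraph{Our main purpose}
We remove the first restriction. We address the second by allowing the completion to respect a coverage of the base. We then show that the third cannot be dropped.

\paragraph{Characterizing when the completion is a tripos (Sections~\ref{sec:cov} and~\ref{sec:main})}
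A coverage $J$ on $\mC$ determines relative versions $\PJ$ and $\BJ$ of the full existential completion and of the weak subobject doctrine. Our main result (Theorem~\ref{thm:main}) states that, for every lex primary doctrine $P$ whose order is reflected by covers,
\[
\PJ\text{ is a full tripos}\iff
\begin{array}{l}\BJ\text{ is a full tripos, and}\\ P\text{ is $J$-relationally complete.}\end{array}
\]
Relational completeness asks for an object of codes for predicates, together with a ternary application relation satisfying modus ponens and abstraction. It involves no implication or quantifier of $P$.

\paragraph{A characterization of $\exists$-supercompactifiable doctrines (Section~\ref{sec:alg})}
For the trivial coverage we obtain a classification (Theorem~\ref{thm:class}). A lex primary doctrine is $\exists$-supercompactifiable if and only if its base has weak dependent products and a generic proof, and it is the doctrine of a filtered relational combinatory algebra in that base.

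\paragraph{Sheafification over arbitrary bases (Section~\ref{sec:sheaf})}
Theorem~\ref{thm:sheaf} determines exactly when $P\to\PJ$ is a geometric embedding of triposes. It contains the theorem quoted above, and shows that for a full existential doctrine the tripos hypothesis is also necessary. It applies to every full tripos on an arbitrary topos whose order is reflected by epimorphisms. Example~\ref{ex:nocov} shows that no choice of coverages reaches all full triposes on toposes.

\paragraph{The Beck--Chevalley condition (Section~\ref{sec:BC})}
Triposes in the sense of Pitts~\cite{Pitts} need not be full. We prove that such a tripos on a Boolean topos is $\exists$-supercompactifiable if and only if it is full and the topos has a generic proof. Non-full triposes on a Boolean topos exist exactly when some non-initial object has no global element (Theorem~\ref{thm:BC}). Thus the theorem of~\cite{MT}, without fullness, already fails over $\set\times\set$.

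\paragraph{Earlier work}
Besides~\cite{MT}, the closest results are due to Hofstra~\cite{Hofstra} and Frey~\cite{FreyThesis,Frey24}. They characterize, among $\set$-indexed preorders given by combinatory data, those whose existential completion is a tripos. Relational completeness, its reading as a relational form of combinatory algebra, and the use of a generic relation to prove its necessity are Frey's ideas. His thesis treats $\set$ without choice and outlines an approach to other base toposes. Stekelenburg~\cite{Stek} constructs triposes over toposes from ordered applicative structures with external filters. Our contribution is an equivalence valid for every finitely complete base and every coverage, in which the object of codes is derived rather than assumed, together with the limiting results of Sections~\ref{sec:sheaf} and~\ref{sec:BC}.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} collects the background. Sections~\ref{sec:cov} and~\ref{sec:main} prove the main theorem, Sections~\ref{sec:alg}--\ref{sec:BC} draw its consequences, and Section~\ref{sec:concl} states what remains open.

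\section{Preliminaries on doctrines and triposes}\label{sec:prelim}

Throughout, $\mC$ is a category with finite limits. Our terminology is that of~\cite{MT}. As usual for weak subobjects, fibres of doctrines are allowed to be large.

\subsection{Doctrines and full triposes}

A \textbf{lex primary doctrine} is a functor $P\colon\mC^{\op}\to\mathsf{InfSl}$, and we write $f^*$ for $P(f)$. It is \textbf{full existential} if each $f^*$ has a left adjoint $\exists_f$, and these satisfy Frobenius reciprocity and the Beck--Chevalley condition for all pullbacks. It is a \textbf{full first-order hyperdoctrine} if, in addition, it takes values in Heyting algebras and each $f^*$ has a right adjoint $\forall_f$ satisfying the Beck--Chevalley condition.

A \textbf{weak predicate classifier} is a predicate of which every predicate is a reindexing. A \textbf{weak power object} of $X$ is an object $\mathrm PX$ with a predicate $\epsilon\in P(X\times\mathrm PX)$ such that each element of $P(X\times Y)$ is $(\id\times w)^*\epsilon$ for some $w\colon Y\to\mathrm PX$. A \textbf{full tripos} is a full first-order hyperdoctrine with weak power objects.

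Let $r\colon R\to Q$ be a natural transformation of lex primary doctrines on $\mC$. A \textbf{lex reflection} of $r$ is a natural transformation $l\colon Q\to R$, preserving finite meets, with $l\dashv r$ and $lr=\id$. For full triposes, such a pair is a \textbf{geometric embedding} $R\hookrightarrow Q$. The next lemma is standard, see~\cite{HJP}.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item A full existential doctrine with implication in the fibres, right adjoints to all reindexings and weak power objects is a full tripos.
\item If $Q$ is a full tripos and $r\colon R\to Q$ has a lex reflection, then $R$ is a full tripos.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Passing to right adjoints, Frobenius reciprocity shows that reindexing preserves implication, and the Beck--Chevalley condition for $\exists$ gives that for $\forall$. The weak power object of $1$ provides a weak predicate classifier $\tau$. Finite joins, stable under reindexing, are then given by $\forall p.\,\tau(p)$ and $\forall p.\,(((\alpha\to\tau(p))\wedge(\beta\to\tau(p)))\to\tau(p))$.

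(2) Identify $R$ with the fixed points of the nucleus $j=rl$, which commutes with reindexing. These are closed under implication. They are closed under $\forall_u$, because $u^*j\forall_u\beta=ju^*\forall_u\beta\le j\beta=\beta$ for fixed $\beta$. Joins, existential quantifiers and the membership predicates $\epsilon$ are obtained by applying $j$ to those of $Q$.
\end{proof}

\subsection{The tripos-to-topos construction and supercompactification}

For a full existential doctrine $Q$, let $\sT_Q$ be the exact category of partial equivalence relations and functional relations of $Q$.

\begin{theorem}[\cite{HJP,Pitts,MR,Frey15}]\label{thm:ttt}
Let $Q$ be a full existential doctrine.
\begin{enumerate}
\item $Q(X)$ is isomorphic, naturally in $X$, to the poset of subobjects of $(X,=_X)$ in $\sT_Q$.
\item If $Q$ is a full tripos, then $\sT_Q$ is a topos. A geometric embedding of full triposes induces a geometric embedding of their toposes.
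\item If $Q$ is a full first-order hyperdoctrine and $\sT_Q$ is a topos, then there is $\tau\in Q(\Lambda)$ such that $\forall x.\,\exists p.\,(\phi(x)\leftrightarrow\tau(p))$ holds in $Q$ for every $X$ and every $\phi\in Q(X)$.
\end{enumerate}
\end{theorem}
Part (3) is the instance at the terminal object of Pitts' Comprehension Axiom \cite[Thm.~4.2]{Pitts}.

The category of elements $\mG_P$ has objects $(X,\alpha)$ with $\alpha\in P(X)$. Its arrows $(X,\alpha)\to(Y,\beta)$ are the $f\colon X\to Y$ with $\alpha\le f^*\beta$. We put $\sE_P=(\mG_P)_{\mathsf{ex/lex}}$.

A \textbf{weak dependent product} is defined like a dependent product, but without uniqueness of the mediating arrow. A \textbf{generic proof} is an arrow $\theta$ such that, for every $f$, there is a pullback of $\theta$ which factors through $f$ and through which $f$ factors. The doctrine $P$ is \textbf{$\exists$-supercompactifiable} if $\mG_P$ has weak dependent products and a generic proof. The weak subobject doctrine $\Psi_\mC$ and the full existential completion $P^\exists$ \cite{Trotta} are recalled in the next section.

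\begin{theorem}[{\cite{Menni}, \cite[Cor.~5.10, Thm.~6.2]{MT}}]\label{thm:MT}
\begin{enumerate}
\item $\mC$ has weak dependent products and a generic proof if and only if $\mC_{\mathsf{ex/lex}}$ is a topos, if and only if $\Psi_\mC$ is a full tripos.
\item A lex primary doctrine $P$ is $\exists$-supercompactifiable if and only if $\sE_P$ is a topos, if and only if $P^\exists$ is a full tripos.
\end{enumerate}
\end{theorem}

\section{Abstracting supercompactification relative to a coverage}\label{sec:cov}

In this section we modify the existential completion so that it respects a given class of covers. For the regular epimorphisms of a regular category, this is the completion of posetal pre-stacks in~\cite{FreyThesis}.

\begin{definition}
A \textbf{coverage} $J$ on $\mC$ is a class of arrows, called \textbf{covers}, that contains the isomorphisms, is closed under composition and is stable under pullback. A lex primary doctrine is \textbf{$J$-separated} if $c^*\alpha\le c^*\beta$ implies $\alpha\le\beta$ for every cover $c$.
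\end{definition}

The isomorphisms form the \textbf{trivial coverage}, for which every doctrine is separated. The epimorphisms of a topos form a coverage, and we call its separated doctrines \textbf{regular}.

\paragraph{Notation} When an arrow $S\to T$ is understood, predicates on $T$ and arrows out of $T$ keep their names after restriction to $S$. Something holds \textbf{locally} on $T$ if it holds after restriction along a cover of $T$.

\begin{definition}
The \textbf{$J$-existential completion} $\PJ$ of $P$ has as fibre over $X$ the poset reflection of the following preorder. Its elements are pairs $(f,\alpha)$ with $f\colon Y\to X$ and $\alpha\in P(Y)$. For $g\colon Z\to X$, we put $(f,\alpha)\le(g,\beta)$ if there are a cover $c\colon Y'\to Y$ and an arrow $h\colon Y'\to Z$ with
\[gh=fc\qquad\text{and}\qquad c^*\alpha\le h^*\beta.\]
Reindexing is given by pullback. We write $\ii\alpha=(\id,\alpha)$.
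\end{definition}

\begin{lemma}\label{lem:basic}
$\PJ$ is a full existential doctrine, with $\top=(\id,\top)$ and
\[(f,\alpha)\wedge(g,\beta)=(Y\times_XZ\to X,\ \alpha\wedge\beta),\qquad \exists_u(f,\alpha)=(uf,\alpha).\]
The map $\ii$ is natural and preserves finite meets. Moreover:
\begin{enumerate}
\item $(fc,c^*\alpha)=(f,\alpha)$ for every cover $c$;
\item $(x,\gamma)\le\phi$ if and only if $\ii\gamma\le x^*\phi$;
\item $\ii$ reflects the order if and only if $P$ is $J$-separated, and then $(x,\gamma)\le\ii\beta$ if and only if $\gamma\le x^*\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Transitivity follows by pulling back the second cover and composing it with the first. Reindexing is monotone because covers are stable. Two covers of an object have a common refinement, which gives the formula for meets. The universal property of the pullback gives $\exists_u\dashv u^*$. The Beck--Chevalley and Frobenius equations hold on representatives, by pasting pullbacks. Items (1) and (3) are immediate from the definition of the order, and (2) holds because $(x,\gamma)=\exists_x\ii\gamma$.
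\end{proof}

Let $\BJ$ be the completion of the doctrine with one-element fibres, and let $\|f\|$ denote its element represented by $f$. Thus $\|f\|\le\|g\|$ means that $f$ factors locally through $g$. For the trivial coverage, $\PJ=P^\exists$ and $\BJ=\Psi_\mC$. For the epimorphisms of a topos, $\BJ\cong\Sub_\mC$.

\begin{lemma}\label{lem:base}
The map $\BJ\to\PJ$, $\|f\|\mapsto(f,\top)$, has the lex reflection $(f,\alpha)\mapsto\|f\|$.
\end{lemma}
\begin{proof}
We have $(f,\alpha)\le(g,\top)$ if and only if $\|f\|\le\|g\|$. Naturality and preservation of finite meets follow from the formulas in Lemma~\ref{lem:basic}.
\end{proof}

For $x\colon T\to X$ and $\phi\in\BJ(X)$, write $x\Vdash\phi$ if $\|x\|\le\phi$. This relation is stable under restriction, and it holds as soon as it holds locally. It obeys the Kripke--Joyal rules.

\begin{lemma}\label{lem:KJ}
In $\BJ$ we have $x\Vdash\phi\wedge\psi$ if and only if $x\Vdash\phi$ and $x\Vdash\psi$, and $x\Vdash u^*\phi$ if and only if $ux\Vdash\phi$. Moreover:
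\begin{enumerate}
\item $x\Vdash\exists_u\phi$ if and only if locally $x=uy$ for some $y\Vdash\phi$;
\item if $\BJ$ is a full first-order hyperdoctrine, then $x\Vdash\forall_u(\phi\to\psi)$ if and only if $y\Vdash\psi$ whenever $y\Vdash\phi$ and $uy$ factors through $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Everything except (2) follows directly from Lemma~\ref{lem:basic}. The left side of (2) means $u^*\|x\|\wedge\phi\le\psi$. Every predicate has the form $\|y\|$, so this says that $y\Vdash\psi$ whenever $y\Vdash\phi$ and $uy$ factors locally through $x$. Since $\Vdash$ is local, it suffices to consider actual factorizations.
\end{proof}

\section{A characterization of the completions that are triposes}\label{sec:main}

We now isolate the condition on $P$ and prove the main theorem. Fix a coverage $J$ and a $J$-separated lex primary doctrine $P$.

Given $\sigma\in P(\Omega)$ and $a\colon X\to\Omega$, we write $[a]=a^*\sigma$ and call $a$ a \textbf{code} of this predicate. Given also $m=\ang{m_1,m_2,m_3}\colon M\to\Omega^3$, we write
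\[d\cdot a\rhd b\qquad\text{for}\qquad\ang{d,a,b}\Vdash\|m\|.\]

\begin{definition}\label{def:RC}
$P$ is \textbf{$J$-relationally complete} if there are $\sigma\in P(\Omega)$ and $m\colon M\to\Omega^3$ satisfying the following conditions.
\begin{description}
\item[(R1) Coding.] Every predicate locally has a code.
\item[(R2) Modus ponens.] $[m_1]\wedge[m_2]\le[m_3]$.
\item[(R3) Abstraction.] Let $u\colon X\to I$, $\gamma\in P(I)$ and $a,b\colon X\to\Omega$ satisfy $u^*\gamma\wedge[a]\le[b]$. Then there are a cover $I'\to I$ and an arrow $d\colon I'\to\Omega$ such that $\gamma\le[d]$ on $I'$ and $d\cdot a\rhd b$ on $I'\times_IX$.
\end{description}
For the trivial coverage we simply say \textbf{relationally complete}.
\end{definition}

By separatedness, (R2) shows that $d\cdot a\rhd b$ implies $[d]\wedge[a]\le[b]$. Conditions (R2) and (R3) adapt to our setting the condition of \cite[Sec.~6]{Frey24}.

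Our first lemma obtains $m$ from a single universally quantified implication.

\begin{lemma}\label{lem:generic}
Suppose that $\BJ$ has weak power objects and that $\sigma\in P(\Omega)$ satisfies (R1). If either $P$ or $\PJ$ is a full first-order hyperdoctrine, then $P$ is $J$-relationally complete.
\end{lemma}
\begin{proof}
Let $W$ be a weak power object of $\Omega^2$ for $\BJ$, and let $\ang{g,a_0,b_0}\colon E\to W\times\Omega^2$ represent its membership predicate. Define $\chi\in\PJ(W)$ by
\[\chi=\ii\,\forall_g([a_0]\to[b_0])\qquad\text{or}\qquad\chi=\forall_g(\ii[a_0]\to\ii[b_0]),\]
according to which hypothesis holds. For all $w\colon I\to W$ and $\gamma\in P(I)$ we have
\begin{equation}\label{eq:chi}
(w,\gamma)\le\chi\iff\gamma\wedge[a_0]\le[b_0]\ \text{ in }P(I\times_WE).
\end{equation}
In the first case this follows from Lemma~\ref{lem:basic}(3) and the Beck--Chevalley condition in $P$. In the second case the left side means $g^*(w,\gamma)\wedge\ii[a_0]\le\ii[b_0]$, and Lemma~\ref{lem:basic}(3) applies again.

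By (R1) and Lemma~\ref{lem:basic}(1), we can write $\chi=(z,[d_0])$ with $z\colon Z\to W$ and $d_0\colon Z\to\Omega$. Put
\[M=Z\times_WE,\qquad m=\ang{d_0,a_0,b_0}.\]
Taking $(w,\gamma)=(z,[d_0])$ in~\eqref{eq:chi} gives (R2).

Let $u,\gamma,a,b$ be as in (R3). There is $w\colon I\to W$ such that the arrows
\[\ang{u,a,b}\colon X\to I\times\Omega^2\qquad\text{and}\qquad I\times_WE\to I\times\Omega^2\]
factor locally through each other. Since the second factors locally through the first and $P$ is separated, the right side of~\eqref{eq:chi} holds. Hence $(w,\gamma)\le(z,[d_0])$. This gives a cover $I'\to I$ and $h\colon I'\to Z$ with $zh=w$ and $\gamma\le[d_0h]$. Put $d=d_0h$.

The other factorization gives, locally on $X$, an arrow $n$ into $E$ with $gn=wu$, $a_0n=a$ and $b_0n=b$. So, locally on $I'\times_IX$, the pair $\ang{h,n}$ is an arrow into $M$ whose composite with $m$ is $\ang{d,a,b}$.
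\end{proof}

\begin{proposition}\label{prop:suff}
If $\BJ$ is a full tripos and $P$ is $J$-relationally complete, then $\PJ$ is a full tripos.
\end{proposition}
\begin{proof}
For $\phi=\|\ang{f,a}\|\in\BJ(X\times\Omega)$, put $\widehat\phi=(f,[a])\in\PJ(X)$. This is independent of the representative and natural in $X$. By (R1) and Lemma~\ref{lem:basic}(1), every element of $\PJ(X)$ has this form. Unfolding the order gives
\begin{equation}\label{eq:hat}
(x,\gamma)\le\widehat\phi\iff\text{locally there is $b$ with }\ang{x,b}\Vdash\phi\text{ and }\gamma\le[b].
\end{equation}

\emph{Weak power objects.} Let $W$ be a weak power object of $X\times\Omega$ for $\BJ$, with membership predicate $\epsilon\in\BJ(X\times W\times\Omega)$. By naturality and surjectivity of $\phi\mapsto\widehat\phi$, the predicate $\widehat\epsilon$ makes $W$ a weak power object of $X$ for $\PJ$.

\emph{Implication and universal quantification.} Let $u\colon X\to I$ and $\phi,\psi\in\BJ(X\times\Omega)$. In the hyperdoctrine $\BJ$, quantify the formula
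\[\phi(x,a)\to\exists b.\,\bigl(\|m\|(d,a,b)\wedge\psi(x,b)\bigr)\]
universally along $(x,d,a)\mapsto(ux,d)$, and call the result $\rho\in\BJ(I\times\Omega)$. By Lemma~\ref{lem:KJ}, an arrow $\ang{t,d}\colon T\to I\times\Omega$ forces $\rho$ exactly when the following holds.
\begin{itemize}
\item[(F)] For all $S\to T$ and $\ang{x,a'}\colon S\to X\times\Omega$ with $ux=t$ and $\ang{x,a'}\Vdash\phi$, there is, locally on $S$, an arrow $b$ with $d\cdot a'\rhd b$ and $\ang{x,b}\Vdash\psi$.
\end{itemize}
We claim that, for all $t\colon T\to I$ and $\gamma\in P(T)$,
\begin{equation}\label{eq:adj}
(t,\gamma)\le\widehat\rho\iff u^*(t,\gamma)\wedge\widehat\phi\le\widehat\psi.
\end{equation}
Represent $\phi$ by $\ang{f,a}\colon Y\to X\times\Omega$. Then $u^*(t,\gamma)\wedge\widehat\phi$ is represented by $f\colon T\times_IY\to X$ with the predicate $\gamma\wedge[a]$. By~\eqref{eq:hat}, the two sides of~\eqref{eq:adj} are, respectively:
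\begin{itemize}
\item[(A)] there are a cover $T'\to T$ and $d\colon T'\to\Omega$ with $\ang{t,d}\Vdash\rho$ and $\gamma\le[d]$;
\item[(B)] there are a cover $Y'\to T\times_IY$ and $b\colon Y'\to\Omega$ with $\ang{f,b}\Vdash\psi$ and $\gamma\wedge[a]\le[b]$.
\end{itemize}

Assume (A), and apply (F) to $\ang{f,a}$ on $S=T'\times_IY$. We obtain a cover $Y'\to S$ and an arrow $b$ with $d\cdot a\rhd b$ and $\ang{f,b}\Vdash\psi$. The composite $Y'\to T\times_IY$ is a cover, and $\gamma\wedge[a]\le[d]\wedge[a]\le[b]$ by (R2). This is (B).

Assume (B), and apply (R3) to $Y'\to T$, $\gamma$, $a$ and $b$. We obtain a cover $T'\to T$ and an arrow $d$ with $\gamma\le[d]$, such that $d\cdot a\rhd b$ on $T'\times_TY'$. To check (F) for $\ang{t,d}$ on $T'$, take $S\to T'$ and $\ang{x,a'}$ as in its statement. Locally on $S$ we have $\ang{x,a'}=\ang{fy,ay}$ for an arrow $y$ into $Y$. Together with $S\to T$, this defines an arrow into $T\times_IY$, which lifts locally to $Y'$. So locally $S$ maps to $T'\times_TY'$, and the restriction of $b$ is the required witness. This proves (A).

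Taking $u=\id$ in~\eqref{eq:adj} gives implications, and taking $\widehat\phi=\top$ gives a right adjoint to $u^*$. Lemma~\ref{lem:standard}(1) completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $J$ be a coverage on a category $\mC$ with finite limits, and let $P$ be a $J$-separated lex primary doctrine on $\mC$. The following are equivalent:
\begin{enumerate}
\item $\PJ$ is a full tripos;
\item $\BJ$ is a full tripos and $\sT_{\PJ}$ is a topos;
\item $\BJ$ is a full tripos and $P$ is $J$-relationally complete.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ Apply Lemmas~\ref{lem:base} and~\ref{lem:standard}(2), and Theorem~\ref{thm:ttt}(2).

$(2\Rightarrow3)$ By Theorem~\ref{thm:ttt}(1), the doctrine $\PJ$ takes values in Heyting algebras and its reindexings have right adjoints. These inherit the Beck--Chevalley condition from the left adjoints, so $\PJ$ is a full first-order hyperdoctrine. Let $\tau=(\theta\colon\Omega\to\Lambda,\sigma)$ be given by Theorem~\ref{thm:ttt}(3). By Lemma~\ref{lem:generic}, it suffices to prove (R1) for $\sigma$.

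Let $\alpha\in P(X)$, and represent the predicate $\ii\alpha(x)\leftrightarrow\tau(p)$ on $X\times\Lambda$ by $(\ang{f,q},\beta)$. The choice of $\tau$ gives $(\id_X,\top)\le(f,\beta)$. So there are a cover $c$ of $X$ and an arrow $h$ with $fh=c$ and $h^*\beta=\top$. Put $v=qh$. The biimplication then holds at $\ang{c,v}$, that is, $\ii\alpha=v^*\tau$ on the domain of $c$.

It follows that $(v,\alpha)\le(\theta,\sigma)$. On a further cover there is therefore an arrow $a$ with $\theta a=v$ and $\alpha\le[a]$. From $\theta a=v$ we get $(v,[a])\le\tau$, that is, $\ii[a]\le v^*\tau=\ii\alpha$. Since $\ii$ reflects the order, $[a]=\alpha$.

$(3\Rightarrow1)$ This is Proposition~\ref{prop:suff}.
\end{proof}

\begin{cor}\label{cor:topos}
Let $\mC$ be any topos, let $J$ be its class of epimorphisms, and let $P$ be a regular lex primary doctrine. Then $\PJ$ is a full tripos if and only if $\sT_{\PJ}$ is a topos, if and only if $P$ is $J$-relationally complete.
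\end{cor}
\begin{proof}
The doctrine $\BJ\cong\Sub_\mC$ is a full tripos.
\end{proof}

\section{A characterization of $\exists$-supercompactifiable doctrines}\label{sec:alg}

In this section the coverage is trivial, so $d\cdot a\rhd b$ means that $\ang{d,a,b}$ factors through $m$. We reduce relational completeness to finitely many combinator rules. Set-based algebras with a relational application, subject to equational axioms, appear in~\cite{CAT}. Our version is lax and internal.

\begin{definition}
A \textbf{relational combinatory algebra} in $\mC$ is an object $A$ with arrows $m\colon M\to A^3$, $\ck,\cs\colon1\to A$, $\ck_1,\cs_1\colon A\to A$ and $\cs_2\colon A^2\to A$ such that, for all generalized elements of $A$,
\[\ck\cdot a\rhd\ck_1(a),\qquad\ck_1(a)\cdot b\rhd a,\qquad\cs\cdot a\rhd\cs_1(a),\qquad\cs_1(a)\cdot b\rhd\cs_2(a,b),\]
\[a\cdot c\rhd x,\quad b\cdot c\rhd y,\quad x\cdot y\rhd z\quad\Longrightarrow\quad\cs_2(a,b)\cdot c\rhd z.\]
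A \textbf{filter} is a set $\Phi$ of global elements of $A$ that contains $\ck$ and $\cs$, and contains $c$ whenever $a\cdot b\rhd c$ with $a,b\in\Phi$. For $a,b\colon X\to A$, put $a\le b$ if $e\cdot a\rhd b$ for some $e\in\Phi$. This is a preorder, as shown below, and $P_{A,\Phi}(X)$ denotes its poset reflection.
\end{definition}

\begin{example}
A partial combinatory algebra is an example in $\set$, with $a\cdot b\rhd c$ meaning $ab=c$. An internal inf-semilattice is an example in any $\mC$, with $a\cdot b\rhd c$ meaning $a\wedge b\le c$. Here $\ck=\cs=\top$, $\ck_1=\cs_1=\id$, $\cs_2=\wedge$ and $\Phi=\{\top\}$.
\end{example}

\begin{proposition}\label{prop:alg}
Each $P_{A,\Phi}$ is a relationally complete lex primary doctrine. Conversely, every relationally complete lex primary doctrine is isomorphic to some $P_{A,\Phi}$.
\end{proposition}
\begin{proof}
We use the usual bracket abstraction. \emph{Terms} are built from variables and elements of $\Phi$ by formal application, associated to the left. Assign generalized elements with a common domain to the variables. A variable or constant then has itself as its only \emph{value}. The values of $tt'$ are the $c$ with $x\cdot y\rhd c$ for some values $x$ of $t$ and $y$ of $t'$.

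For a term $t(x_1,\dots,x_n,y)$, define a term $\lambda y.t$ and an arrow $\ell_t\colon A^n\to A$ by the following table, in which $v$ is a constant or one of the $x_i$.
\[
\begin{array}{c|c|c}
t&\lambda y.t&\ell_t\\\hline
y&\cs\ck\ck&\cs_2(\ck,\ck)\\
v&\ck v&\ck_1(v)\\
t't''&\cs(\lambda y.t')(\lambda y.t'')&\cs_2(\ell_{t'},\ell_{t''})
\end{array}
\]
By induction on $t$, the element $\ell_t(\vec a)$ is a value of $(\lambda y.t)(\vec a)$, and $\ell_t(\vec a)\cdot b\rhd c$ for every value $c$ of $t(\vec a,b)$. If $n=0$, then $\ell_t\in\Phi$. Hence:
\begin{equation}\label{eq:value}
\text{if $b$ is a value of $t(a)$, for a term $t$ in one variable, then $a\le b$.}
\end{equation}

The terms $y$ and $e'(ey)$ show that $\le$ is a preorder, and the constant term $\ck$ shows that $\ck$ is a top element. Let $\pi(x,y)$ be the term $\lambda z.zxy$, and let $p\colon A^2\to A$ be the associated arrow. Put $\ck'=\ck_1(\cs_2(\ck,\ck))\in\Phi$. Then $p(a,b)\cdot\ck\rhd a$ and $p(a,b)\cdot\ck'\rhd b$, so $p(a,b)$ is below $a$ and $b$ by~\eqref{eq:value}. If $e\cdot c\rhd a$ and $e'\cdot c\rhd b$ with $e,e'\in\Phi$, then $p(a,b)$ is a value of $\pi(ec,e'c)$, so $c\le p(a,b)$. Thus $P_{A,\Phi}$ is a lex primary doctrine, with meets given by $p$.

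The class of $\id_A$ satisfies (R1). If $d\cdot a\rhd b$, then $b$ is a value of $(y\ck)(y\ck')$ at $y=p(d,a)$, which gives (R2). For (R3), let $\gamma=[c]$ and choose $e\in\Phi$ with $e\cdot p(cu,a)\rhd b$. Put $t(x,y)=e\,\pi(x,y)$ and $d=\ell_t(c)$. Then $c\le d$ by~\eqref{eq:value}, and $du\cdot a\rhd b$.

Conversely, let $(\Omega,\sigma,m)$ satisfy Definition~\ref{def:RC}. Put $A=\Omega$ and $\Phi=\{e\colon1\to\Omega\mid[e]=\top\}$. By (R2), the set $\Phi$ is closed under application. By (R2), and (R3) with $I=1$,
\begin{equation}\label{eq:evidence}
[a]\le[b]\iff e\cdot a\rhd b\text{ for some }e\in\Phi.
\end{equation}
In view of (R1), it remains only to construct the combinators.

Apply (R3) to $\pi_1\colon\Omega^2\to\Omega$ and the inequality $[\pi_1]\wedge[\pi_2]\le[\pi_1]$. This gives $\ck_1$ with $\sigma\le[\ck_1]$ and $\ck_1(a)\cdot b\rhd a$. Then~\eqref{eq:evidence} gives $\ck\in\Phi$.

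Let $X\subseteq M^3$ be the finite limit consisting of the triples whose images under $m$ have the form $(a,c,x)$, $(b,c,y)$, $(x,y,z)$. On $X$ we have $[a]\wedge[b]\wedge[c]\le[z]$ by (R2). Applying (R3) to $\ang{a,b}\colon X\to\Omega^2$ gives an arrow $\cs_2$ that satisfies its rule and $[\pi_1]\wedge[\pi_2]\le[\cs_2]$. Applying (R3) to $\pi_1$ and this last inequality gives $\cs_1$ with $\sigma\le[\cs_1]$ and $\cs_1(a)\cdot b\rhd\cs_2(a,b)$. Finally, \eqref{eq:evidence} gives $\cs\in\Phi$.
\end{proof}

\begin{theorem}\label{thm:class}
For any lex primary doctrine $P$ on $\mC$, the following are equivalent:
\begin{enumerate}
\item $P$ is $\exists$-supercompactifiable;
\item $\mC$ has weak dependent products and a generic proof, and $P$ is relationally complete;
\item $\mC$ has weak dependent products and a generic proof, and $P\cong P_{A,\Phi}$ for a relational combinatory algebra $A$ in $\mC$ and a filter $\Phi$.
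\end{enumerate}
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:MT}, Theorem~\ref{thm:main} for the trivial coverage, and Proposition~\ref{prop:alg}.
\end{proof}

\paragraph{Graphical summary} Over a base with weak dependent products and a generic proof, we have the following constructions on objects. The first is surjective up to isomorphism.
\[\begin{tikzcd}[column sep=large]
\left\{\begin{array}{c}\text{filtered relational}\\\text{combinatory algebras}\end{array}\right\}\arrow[r,rightsquigarrow,"P_{(-)}"]&
\left\{\begin{array}{c}\exists\text{-supercompactifiable}\\\text{doctrines}\end{array}\right\}\arrow[r,rightsquigarrow,"\sE_{(-)}"]&
\{\text{toposes}\}
\end{tikzcd}\]

\section{Abstracting localic sheafification over arbitrary bases}\label{sec:sheaf}

We return to an arbitrary coverage, and determine when $\ii$ presents $P$ as a subtripos of its completion.

\begin{theorem}\label{thm:sheaf}
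Let $J$ be a coverage on $\mC$ and let $P$ be a lex primary doctrine. The following are equivalent:
\begin{enumerate}
\item $\PJ$ is a full tripos and $\ii\colon P\to\PJ$ has a lex reflection;
\item $P$ is a $J$-separated full tripos and $\BJ$ is a full tripos;
\item $P$ is a $J$-separated full existential doctrine and $\PJ$ is a full tripos.
\end{enumerate}
When they hold, $\sT_P$ is equivalent to the topos of sheaves for a Lawvere--Tierney topology on $\sT_{\PJ}$.
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ The map $\ii$ has a monotone retraction, so $P$ is separated by Lemma~\ref{lem:basic}(3). Both $P$ and $\BJ$ are full triposes by Lemmas~\ref{lem:standard}(2) and~\ref{lem:base}.

$(2\Rightarrow3)$ A weak predicate classifier of $P$ satisfies (R1). Apply Lemma~\ref{lem:generic} and Theorem~\ref{thm:main}.

$(3\Rightarrow1)$ By Lemma~\ref{lem:basic}(3), we have $(f,\alpha)\le\ii\beta$ if and only if $\exists_f\alpha\le\beta$. Hence $l(f,\alpha)=\exists_f\alpha$ defines a left adjoint of $\ii$, and $l\ii=\id$. It is natural by the Beck--Chevalley condition, and it preserves $\top$. If $p,q$ are the projections from the pullback of $f$ and $g$, then
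\[\exists_f\alpha\wedge\exists_g\beta=\exists_f(\alpha\wedge\exists_pq^*\beta)=\exists_{fp}(p^*\alpha\wedge q^*\beta),\]
so it also preserves binary meets.

The last statement follows from Theorem~\ref{thm:ttt}(2).
\end{proof}

The trivial coverage gives a strengthening of \cite[Cor.~7.6]{MT} in which being a tripos is part of the characterization.

\begin{cor}\label{cor:exist}
A full existential doctrine is $\exists$-supercompactifiable if and only if it is a full tripos and its base has weak dependent products and a generic proof.
\end{cor}

In particular, a full first-order hyperdoctrine without weak power objects is never $\exists$-supercompactifiable, even when its tripos-to-topos construction is a topos. The coverage by epimorphisms gives the following result, which for $\set$ without choice goes back to~\cite{FreyThesis}.

\begin{cor}\label{cor:regular}
Let $P$ be a regular full tripos on an arbitrary topos, and let $J$ be the class of epimorphisms. Then $\PJ$ is a full tripos and $\sT_P$ is a subtopos of $\sT_{\PJ}$.
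\end{cor}

\begin{example}
Let $L$ be an internal locale in a topos $\mC$, and let $P=\mC(-,L)$. Send $(f,\alpha)$ to the downward closure of the image of $\ang{f,\alpha}$ in $X\times L$. This identifies $\PJ$ with $\mC(-,DL)$, where $DL$ is the internal locale of downsets. So $\sT_{\PJ}$ is the topos of internal presheaves on $L$, and Corollary~\ref{cor:regular} recovers internal sheafification, whether or not $\mC$ has a generic proof.
\end{example}

One might hope that every full tripos on a topos satisfies Theorem~\ref{thm:sheaf} for some coverage. This is false. In the next example, and in Example~\ref{ex:fam}, we assume the axiom of choice.

\begin{example}\label{ex:nocov}
Let $\mC$ be the Boolean topos of $\mathbb Z$-sets on which some subgroup $n\mathbb Z$, $n\ge1$, acts trivially. Write $X^{n\mathbb Z}$ for the subobject of points fixed by $n\mathbb Z$, and put
\[P(X)=\prod_{n\ge1}\Sub_\mC(X^{n\mathbb Z}).\]
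Each fixed point functor preserves finite limits, so $P$ is a full first-order hyperdoctrine. The set $\prod_{n\ge1}\{0,1\}$ with trivial action carries a weak predicate classifier, whose $n$-th component consists of the sequences with $n$-th entry $1$. As $\mC$ is cartesian closed, $P$ is a full tripos.

Suppose that $P$ is $J$-separated, and let $c\colon Y\to X$ be a cover. From $c^*\exists_c\top=\top$ we get $\exists_c\top=\top$, so $c$ is surjective on the fixed points of every $n\mathbb Z$. In each orbit of $X$, choose a point and a preimage fixed by its stabilizer. This defines a section of $c$. Thus all covers split, and $\BJ=\Psi_\mC$.

However, $\mC$ has no generic proof. Given $\theta\colon\Theta\to\Lambda$, choose $n\ge1$ acting trivially on $\Theta$ and a prime $p\nmid n$. A pullback of $\theta$ along a point of $\Lambda$ is a subobject of $\Theta$. If it receives an arrow from $\mathbb Z/p$ it is non-empty, and then it has no arrow to $\mathbb Z/p$. So $\BJ$ is not a tripos, and the conditions of Theorem~\ref{thm:sheaf} fail for every $J$.
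\end{example}

\paragraph{Graphical summary} Under the conditions of Theorem~\ref{thm:sheaf}, Lemma~\ref{lem:base} and $\ii$ give two geometric embeddings:
\[\begin{tikzcd}[column sep=large]
\sT_{\BJ}\arrow[r,hook]&\sT_{\PJ}&\sT_P\arrow[l,hook']
\end{tikzcd}\]
The left-hand topos is $\mC_{\mathsf{ex/lex}}$ for the trivial coverage, and $\mC$ itself for the epimorphisms of a topos.

\section{A characterization of $\exists$-supercompactifiable triposes over Boolean toposes}\label{sec:BC}

This section concerns the hypothesis of fullness. Here a \textbf{tripos} is meant in the sense of~\cite{Pitts}. It is a doctrine of Heyting algebras with equality predicates, weak power objects, and both quantifiers along projections $X\times Y\to Y$, natural in $Y$.

A tripos interprets intuitionistic first-order logic with equality. Every $f^*$ has both adjoints, the left one being
\[(\exists_f\beta)(z)=\exists x.\,(fx=z\wedge\beta(x)).\]
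Frobenius reciprocity is automatic. Hence a tripos is full precisely when these left adjoints satisfy the Beck--Chevalley condition for all pullbacks. The examples below use the idea, from Abbadini and Guffanti~\cite{AG}, that a non-emptiness test preserves products but not pullbacks.

\begin{lemma}\label{lem:extension}
Let $P$ be a tripos on a Boolean topos. Suppose that, for every monomorphism $k\colon S\to I$ and every $\alpha\in P(I)$ with $k^*\alpha=\top$, there are $\theta\in P(V)$ and $v,v'\colon I\to V$ such that
\[vk=v'k,\qquad v^*\theta=\alpha,\qquad v'^*\theta=\top.\]
Then $P$ is full.
\end{lemma}
\begin{proof}
Let $k=\ang{p,q}\colon S\to X\times Y$ be the pullback of $f\colon X\to Z$ and $g\colon Y\to Z$, and let $\beta\in P(X)$. The predicate
\[\alpha(x,y)=\bigl(\beta(x)\to(\exists_qp^*\beta)(y)\bigr)\]
satisfies $k^*\alpha=\top$. Choose $\theta,v,v'$ as in the hypothesis. The diagonal of $Z$ is complemented, so we can define $H\colon X\times Y\times Z\times Z\to V$ by
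\[H(x,y,z,z')=\begin{cases}v'(x,y)&\text{if }z=z',\\v(x,y)&\text{otherwise.}\end{cases}\]
Since $v$ and $v'$ agree on $S$, we have the following equalities of arrows:
\[H(x,y,fx,fx)=v'(x,y),\qquad H(x,y,fx,gy)=v(x,y).\]
Thus $\theta(H(x,y,fx,fx))=\top$ and $\theta(H(x,y,fx,gy))=\alpha(x,y)$. Substitutivity of the equality of $P$ gives $(fx=gy)\le\alpha(x,y)$. Therefore
\[g^*\exists_f\beta=\exists x.\,(fx=gy\wedge\beta(x))\le\exists_qp^*\beta.\]
The reverse inequality holds for every commutative square.
\end{proof}

\begin{theorem}\label{thm:BC}
Let $\mC$ be a Boolean topos.
\begin{enumerate}
\item A tripos on $\mC$ is $\exists$-supercompactifiable if and only if it is full and $\mC$ has a generic proof.
\item All triposes on $\mC$ are full if and only if every non-initial object of $\mC$ has a global element.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) A topos has dependent products, so sufficiency follows from Corollary~\ref{cor:exist}. Conversely, let $P$ be $\exists$-supercompactifiable. By Theorem~\ref{thm:class}, $\mC$ has a generic proof and $P$ is relationally complete, say by means of $(\Omega,\sigma,m)$. Applying~\eqref{eq:evidence} to a code of $\top\in P(1)$ shows that $M$ has a global element.

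Let $k$ and $\alpha$ be as in Lemma~\ref{lem:extension}, and let $a,b\colon I\to\Omega$ be codes of $\top$ and $\alpha$. Since $[ak]\le[bk]$, by~\eqref{eq:evidence} there are $e\colon1\to\Omega$ with $[e]=\top$ and $n_0\colon S\to M$ with $mn_0=\ang{e,ak,bk}$. Extend $n_0$ to $n\colon I\to M$, using the global element of $M$ on the complement of $S$. Put
\[V=\Omega^3,\qquad\theta=\bigl(([\pi_1]\wedge[\pi_2])\to[\pi_3]\bigr),\qquad v=\ang{e,a,b},\qquad v'=mn.\]
Then $vk=v'k$ and $v^*\theta=\alpha$, while $v'^*\theta=\top$ by (R2). Hence $P$ is full.

(2) Suppose that every non-initial object has a global element, and let $k,\alpha$ be as in Lemma~\ref{lem:extension}. If $S$ is initial, take for $\theta$ a weak predicate classifier, and for $v,v'$ codes of $\alpha$ and $\top$. Otherwise $S$ is complemented and has a global element, so $k$ has a retraction $r$. In that case take $\theta=\alpha$, $v=\id$ and $v'=kr$.

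Conversely, let $U$ be a non-initial object without global elements. Call an object \emph{pointed} if it has a global element, and put
\[P(X)=\begin{cases}\Sub_\mC(X)&\text{if $X$ is pointed,}\\\{\top\}&\text{otherwise.}\end{cases}\]
The codomain of an arrow with pointed domain is pointed, so $P$ is a functor to Heyting algebras. A product is pointed exactly when both factors are.

For pointed $X$, the equality on $X$ and the quantifiers along $X\times Y\to Y$ are those of $\Sub_\mC$ whenever the fibres involved are non-trivial. For unpointed $X$, the fibres over $X\times X$ and $X\times Y$ are trivial, and the two quantifiers are constantly $\bot$ and $\top$. In both cases they are natural in $Y$. The power objects of $\mC$ are pointed, and they serve as weak power objects for $P$. So $P$ is a tripos.

Now consider the pullback
\[\begin{tikzcd}
U\arrow[r,"!"]\arrow[d,"q"']&1\arrow[d,"\iota_1"]\\
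U+1\arrow[r,"g"']&1+1
\end{tikzcd}\]
where $g={!}+\id$. Since $P(U)$ is trivial, $\exists_q\top=\bot$. On the other hand, $g^*\exists_{\iota_1}\top$ is the non-zero subobject $U$ of the pointed object $U+1$. So $P$ is not full.
\end{proof}

\begin{example}
Take $\mC=\set\times\set$ and $U=(1,\emptyset)$. Assuming choice, epimorphisms in $\mC$ split, so $\mC$ has dependent products and a generic proof. Nevertheless, the tripos constructed above is not $\exists$-supercompactifiable, and $\sE_P$ is not a topos. Its category of elements does have a generic proof, by \cite[Thm.~7.5]{MT}. What fails is the existence of weak dependent products.
\end{example}

Over general bases fullness is not necessary. Thus relational completeness cannot be replaced by fullness in the characterization, even for triposes.

\begin{example}\label{ex:fam}
Let $\mC$ be the category of set-indexed families $X=(X_i)_{i\in I}$ of finite sets, that is, the free coproduct completion of $\mathsf{FinSet}$. Its exact completion is the topos of presheaves on $\mathsf{FinSet}$~\cite{Carboni}. So $\mC$ has weak dependent products and a generic proof.

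The functor $FX=\{i\mid X_i\ne\emptyset\}$ preserves finite products. Hence $P(X)=\mathscr P(FX)$ has equality and quantifiers along projections. It is a tripos, a weak power object of $X$ being the family of singletons indexed by $\mathscr P(FX)$. It is not full. Indeed, regard the two maps $1\rightrightarrows2$ as arrows between one-member families. Then $F$ sends them to identities of a singleton, but sends their pullback to $\emptyset$.

Let $\Omega$ be the family of singletons indexed by $\{0,1\}$, and let $\sigma=\{1\}$. Define $M\to\Omega^3$ as the family indexed by the triples $(d,a,b)\in\{0,1\}^3$ whose member is a singleton if $d\wedge a\le b$ and is empty otherwise. Conditions (R1) and (R2) are clear. For (R3), take for $d$ the characteristic function of $\gamma$. A non-empty member of $X$ then lies over a triple with $d\wedge a\le b$, and an empty member maps into any member of $M$. By Theorem~\ref{thm:class}, $P$ is $\exists$-supercompactifiable.
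\end{example}

\section{Conclusion}\label{sec:concl}

The existential completion of a separated doctrine is a tripos exactly when two separate conditions hold: one on the base with its coverage, and relational completeness of the doctrine. Full triposes satisfy the second condition whenever the first holds, which explains why only the base appears in the theorem of Maietti and Trotta. Over Boolean toposes, they are the only triposes that are $\exists$-supercompactifiable.

We leave two questions unanswered. The base in Example~\ref{ex:nocov} is not cocomplete, and we do not know whether every full tripos on a Grothendieck topos satisfies Theorem~\ref{thm:sheaf} for some coverage. We also have no description of all the bases on which every tripos is $\exists$-supercompactifiable. Theorem~\ref{thm:BC} gives one for Boolean toposes.

\end{document}
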